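# The exact range of Odell's theorem on quotients of spaces having shrinking unconditional bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the separable Banach spaces $X$ such that, whenever $Z$ has a shrinking unconditional basis, each normalized weakly null sequence in each quotient of $X\oplus Z$ has an unconditional subsequence. This class is strictly larger than the class of quotients of such spaces $Z$, and the two agree among spaces with property (u). For reflexive $X$, a single superreflexive $Z$ suffices as a test. We also show that unconditional subsequences can always exist in a space without having a uniform constant.

## §0. Introduction

A Banach space has *property (WU)* when each of its normalized weakly null sequences admits an unconditional subsequence. It has *uniform (WU)* when one unconditional constant serves for all these sequences. Maurey and Rosenthal [MR] constructed a space failing (WU). Extending work of Johnson [J], Odell [O] proved that all quotients of a space with a shrinking unconditional finite dimensional decomposition (f.d.d.) have uniform (WU).

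Johnson and Zheng [JZ1, JZ2] later identified these quotients; see Cowell and Kalton [CK] for an isometric version. Say that $X$ has the *weak\* unconditional tree property* (w\*UTP) if, for some $C$, every normalized weak\* null tree in $X^*$ has a $C$-unconditional branch. By [JZ2], the following are equivalent for separable $X$:

- $X$ has the w\*UTP;
- $X$ is isomorphic to a quotient of a space with a shrinking unconditional f.d.d. (or basis);
- $X$ embeds into such a space.

We prove Odell's theorem under a strictly weaker hypothesis. We also show that this hypothesis is necessary, provided the conclusion is required to survive the addition of a summand with a shrinking unconditional basis.

Apart from the infinite trees in the definition of the w\*UTP, a *tree* will be a nonempty set $T$ of finite sequences in $\mathbb N$, closed under initial segments and without infinite branches, in which each node is a leaf or has infinitely many immediate successors. A *pruning* of $T$ is a tree $T'\subseteq T$ whose leaves are leaves of $T$. We write $[t]$ for the set of nodes $s\preceq t$ other than the root. For a family $(\xi_s)_{s\in T}$ in a vector space, put $d\xi_s=\xi_s-\xi_{s^-}$, where $s^-$ is the predecessor of $s$. At the root put $d\xi_s=\xi_s$.

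A *dual tree* is a bounded family $f=(f_s)_{s\in T}$ in $X^*$ such that $f_{s^\frown k}\to f_s$ weak\* whenever $s$ is not a leaf. A *system* in $X$ is a dual tree together with a bounded family $(x_t)$ in $X$ indexed by the leaves. Set
$$V_f(r,x)=\sum_{s\in[r]}|df_s(x)|,\qquad v(t)=V_f(t,x_t),\qquad w(r,t)=\sum_{s\in[r]\setminus[t]}|df_s(x_t)|.$$
Thus $v$ is the variation of $f$ at $x_t$ along the branch of $t$, and $w$ is the variation off that branch. We say that $X$ has *property (DV)*, for diagonal variation, if every system with $w$ bounded has a pruning on which $v$ is bounded.

**Theorem A.** *For a separable Banach space $X$ the following are equivalent.*

(a) *$X$ has (DV).*

(b) *If $Z$ has a shrinking unconditional f.d.d., every quotient of $X\oplus Z$ has uniform (WU).*

(c) *If $Z$ has a shrinking unconditional basis, every quotient of $X\oplus Z$ has (WU).*

Odell's theorem is the case $X=\{0\}$. Every space covered by [JZ2] has (DV). So does James' space, which does not embed into a space with an unconditional basis (Example 4.1).

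Recall that $X$ has Pełczyński's *property (u)* if each weakly Cauchy sequence differs by a weakly null sequence from the partial sums of a weakly unconditionally Cauchy series. In the presence of (u), Odell's theorem has a converse.

**Theorem B.** *A separable Banach space is isomorphic to a quotient of a space with a shrinking unconditional f.d.d. if and only if it has property (u) and satisfies the conditions of Theorem A.*

**Theorem C.** *There is a superreflexive space $U$ with an unconditional basis such that a separable reflexive space $X$ embeds into a space with a shrinking unconditional basis if and only if every quotient of $X\oplus U$ has (WU).*

So the tree conditions of Johnson and Zheng can be replaced by conditions on sequences. The extra summand cannot be omitted from any of the three theorems (Example 4.2). Theorem A also shows that (c) forces a uniform constant. Property (WU) alone does not: Example 4.3 answers Problem 3 of [O] in the negative.

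All spaces are real and separable, and unexplained terms are as in [LT1, LT2]. Our use of trees follows [OS] and [JZ1], and the coding in §1 and §4 is the device of [MR]. The three theorems are proved in §§1–3. The examples are in §4, and §5 lists what is left open.

## §1. The proof of Theorem A

Let $T(s)$ be the tree of nodes extending $s$, with $s$ as its root. We begin with some standard facts.

**Lemma 1.1.** *Let $T$ be a tree.*

(i) *A finite colouring of the leaves is constant on some pruning.*

(ii) *Let $t\mapsto\xi_t$ map the leaves into a compact pseudometric space. After pruning, $\xi$ extends to all nodes so that, for each non-leaf $s$,*
$$\sup\{\operatorname{dist}(\xi_t,\xi_s):t\succeq s^\frown k\}\to0\qquad(k\to\infty).$$

(iii) *Let $\alpha(s,t)\in[-M,M]$ for all leaves $t$ and $s\in[t]$, and let $\varepsilon>0$. After pruning, there are $\alpha(s)\in[-M,M]$ with $\sum_{s\in[t]}|\alpha(s,t)-\alpha(s)|\le\varepsilon$ for every leaf $t$.*

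*Proof.* Part (i) follows by induction on the rank of $T$.

For (ii), use (i) to prune each $T((k))$ so that its values lie in a closed set of diameter at most $1/k$. Apply the inductive hypothesis inside that set. Then keep a subsequence along which $\xi_{(k)}$ converges.

For (iii), at stage $m$ prune above each node $s$ of length $m$ so that $\alpha(s,\cdot)$ varies by at most $2^{-m}\varepsilon$. The successors of a given node are thinned only finitely often, so the result is a pruning. ∎

We shall often *prune by induction*. This means listing the nodes of a pruning as $s_0,s_1,\dots$, starting at the root, so that predecessors come first and each non-leaf receives infinitely many successors. On $s_i$ we may impose any condition, depending on $s_0,\dots,s_{i-1}$, which excludes only finitely many successors of its predecessor.

**Lemma 1.2.** *Let $Z$ have a shrinking $K$-unconditional f.d.d. Every dual tree $g$ in $B_{Z^*}$ has a pruning on which $V_g(r,\zeta)\le(3K+1)\|\zeta\|$ for all $r$ and all $\zeta\in Z^{**}$.*

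*Proof.* Prune by induction so that $\|dg_{s_i}-b_i\|\le2^{-i}$ for $i\ge1$, where the $b_i$ are successive blocks of the dual f.d.d. The sum of the $b_i$ with $s_i\in[r]$ has norm at most $3$. Hence $\|\sum_{s\in[r]}\pm dg_s\|\le3K+1$ for all signs. ∎

**Lemma 1.3.** *If $X$ has (DV) and $Z$ has a shrinking unconditional f.d.d., then every quotient of $X\oplus Z$ has (DV).*

*Proof.* Take a system in $X\oplus Z$ with $w$ bounded. By Lemma 1.2 we may prune so that both $v$ and $w$ are bounded for its $Z$-component. Then $w$ is bounded for its $X$-component, and (DV) gives a further pruning on which $v$ is bounded. So $X\oplus Z$ has (DV).

A system in a quotient lifts to a system with the same $v$ and $w$: compose the functionals with the quotient map and choose bounded preimages of the vectors. ∎

**Lemma 1.4.** *A space $Y$ with (DV) has uniform (WU).*

*Proof.* Suppose that for each $k$ there is a normalized weakly null sequence $(y^k_n)_n$ with no $k$-unconditional subsequence. We may assume that it is basic with constant at most $2$. Form the tree of sequences $(k,n_1,\dots,n_m)$ with $n_1<\dots<n_m$, stopping as soon as $(y^k_{n_i})_{i\le m}$ fails to be $k$-unconditional. For such a node $s$ put $y_s=y^k_{n_m}$, and put $y_s=0$ if $s$ has length at most one.

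For each leaf $t$ beginning with $k$, choose a unit vector $x_t=\sum_{s\in[t]}a(s,t)y_s$ and $f_t\in B_{Y^*}$ with
$$\sum_{s\in[t]}|a(s,t)f_t(y_s)|>k,\qquad |a(s,t)|\le4.$$
Extend $f$ to a dual tree by Lemma 1.1(ii). Along the successors of a node, $df_s$ is weak\* null and $y_s$ is weakly null. We can therefore prune by induction so that
$$\sum_{s\ne s'}|df_s(y_{s'})|\le1.$$
Then $w\le4$. On the other hand, a leaf $t$ beginning with $k$ satisfies
$$v(t)\ge\sum_{s\in[t]}|a(s,t)df_s(y_s)|-4\ge\sum_{s\in[t]}|a(s,t)f_t(y_s)|-8>k-8.$$
So $v$ is unbounded on every pruning, contradicting (DV). ∎

We turn to the converse. Consider a sequence of systems $(f^k,x^k)$ on trees $T_k$. We regard the trees as disjoint and usually drop the superscripts. Call the sequence *separated* if there is $C<\infty$ such that
$$\|f_s\|\le2^{-k}\ \text{ and }\ \|x_t\|\le2^{-k}\quad\text{on }T_k,\tag{1.1}$$
$$v\ge2\ \text{ and }\ w\le C\quad\text{on }T_k,\tag{1.2}$$
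$$V_{f^k}(r,x_t)\le2^{-k-l}\quad\text{for leaves }r\in T_k,\ t\in T_l,\ k\ne l.\tag{1.3}$$
These conditions are preserved by pruning and by passing to a subsequence.

**Lemma 1.5.** *If $X$ fails (DV), it admits a separated sequence of systems.*

*Proof.* After scaling, there is a system in the unit balls with $w\le1$ and with $v$ unbounded on every pruning. Given $M$, infinitely many of the trees $T((j))$ have a pruning on whose leaves $v>M$. Otherwise Lemma 1.1(i) would give a pruning of $T$ with $v\le M$.

Choose distinct $j_k$ and prunings $T_k$ of $T((j_k))$ on which $v>2\cdot4^k+2$. Making $(j_k)$ the root lowers $v$ by at most $2$. Now multiply the functionals and the vectors on $T_k$ by $2^{-k}$. Condition (1.3) follows from $w\le1$. ∎

Given a separated sequence, Lemma 1.1(iii) provides, after pruning, scalars $c_s$ such that for all leaves $t\in T_k$,
$$|c_s|\le4^{1-k}\quad(s\in[t]),\qquad\sum_{s\in[t]}|df_s(x_t)-c_s|\le2^{-k}.\tag{1.4}$$
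The next lemma arranges that scalars from different trees have very different sizes.

**Lemma 1.6.** *Assume (1.1)–(1.4). We can shorten branches, prune, pass to a subsequence and replace some $c_s$ by $0$, so that (1.1), (1.3) and $w\le C$ still hold, and moreover*
$$\tfrac12\le\sum_{s\in[t]}|c_s|\le2,\qquad\sum_{s\in[t]}|df_s(x_t)-c_s|\le2^{1-k}\qquad(t\text{ a leaf of }T_k),\tag{1.5}$$
$$|c_sc_{s'}|^{1/2}\le2^{-k-l}(|c_s|+|c_{s'}|)\qquad(s\in T_k,\ s'\in T_l,\ k\ne l),\tag{1.6}$$
$$\sum_k\sum_{s\in T_k}|df_s(x_t)|<\infty\qquad\text{for every leaf }t.\tag{1.7}$$

*Proof.* Cut each branch at the first node $t$ with $\sum_{s\in[t]}|c_s|\ge1$. Let $x_t$ be the vector of any former leaf above $t$. The sum is at most $2$, and (1.1), (1.3), (1.4) and $w\le C$ persist.

Say that $c$ has *scale* $m$ if $4^{-m}<|c|\le4^{1-m}$. For a leaf $t$ define $\mu_t\in\ell_1=c_0^*$ by
$$\mu_t(m)=\sum\{|c_s|:s\in[t],\ c_s\text{ has scale }m\}.$$
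By Lemma 1.1(ii), extend $\mu$ to a dual tree on each $T_k$. On $T_k$ it vanishes at all $m<k$.

Join the trees $T_k$ at a new root, where we put $\mu=0$ and $f=0$. Both families are dual trees on the joined tree. Prune it by induction, listing the old roots in increasing order. At the same time choose finite intervals $I_1<I_2<\cdots$ such that
$$\min I_i-\max I_{i-1}\ge2i\quad(i\ge2),\qquad\sum_{m\notin I_i}|d\mu_{s_i}(m)|\le2^{-i-1}.$$
Require also that $|df_{s_i}(x_{s_j})|\le2^{-i}$ whenever $j<i$ and $s_j$ is a leaf. This gives (1.7).

Renumber the surviving trees. Then $s_i\in T_k$ implies $i\ge k$. Put $J_k=\bigcup\{I_i:s_i\in T_k\}$. For a leaf $t\in T_k$ we have $\sum_{m\notin J_k}\mu_t(m)\le2^{-k}$. Replace by $0$ each $c_s$, $s\in T_k$, whose scale is outside $J_k$. This gives (1.5).

Finally, if $k\ne l$, the distance from $J_k$ to $J_l$ is at least $2\max(k,l)\ge k+l+1$. So if $c_s$ and $c_{s'}$ in (1.6) are nonzero, the smaller modulus is at most $4^{-k-l}$ times the larger. This gives (1.6). ∎

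The following is the key step. It converts the trees into a single sequence.

**Proposition 1.7.** *If $X$ admits a separated sequence of systems, there is a space $Z$ with a shrinking unconditional basis such that some quotient of $X\oplus Z$ fails (WU).*

*Proof.* Apply Lemma 1.6. Relabel the trees so that a non-leaf $s$ has the successors $s^\frown n$ for all $n\in\mathbb N$. Fix an injection $\sigma$ from the finite sequences into $\mathbb N$. Call a strictly increasing sequence $F$ *special* if
$$F=(N)^\frown t_1{}^\frown\cdots{}^\frown t_N,$$
where $t_j$ is a leaf of $T_{k_j}$ and $k_j=\sigma((N)^\frown t_1{}^\frown\cdots{}^\frown t_{j-1})$. Every infinite increasing sequence has exactly one special initial segment.

Let $P$ be the set of nonempty initial segments of special sequences. An element $p\in P$ of length greater than one has the form $(N)^\frown t_1{}^\frown\cdots{}^\frown t_{j-1}{}^\frown s$ for a unique non-root node $s=s(p)$ of $T_{k_j}$. The map $p\mapsto s(p)$ is injective. Put
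$$d_p=df_{s(p)},\qquad c_p=c_{s(p)},\qquad a_p=|c_p|^{1/2},\qquad b_p=\operatorname{sign}(c_p)a_p,$$
with $\operatorname{sign}0=1$. If $p$ has length one, put $d_p=0$, $c_p=a_p=0$ and $b_p=1$.

For special $F$, let $x_F=\sum_jx_{t_j}$. Define $a^F(\max p)=a_p$ for $p\preceq F$, and $a^F(n)=0$ for $n\notin F$. The $k_j$ are distinct, so (1.1) gives
$$\|x_F\|\le1,\qquad\Big\|\sum_{p\preceq F}d_p\Big\|\le2.$$

Let $Z$ be the completion of $c_{00}(P)$ under
$$\|u\|=\sup_{G\text{ special}}\ \sum_{p\preceq G}|u(p)|.$$
The unit vectors $(e_p)$ form a 1-unconditional basis. Since $P$ has no infinite chain, the functionals $\sum_{p\preceq q}\pm e_p^*$, $q\in P$, together with $0$, form a countable weak\* compact norming set. Hence $Z$ does not contain $\ell_1$, and its basis is shrinking.

Define two functions on $P$ by
$$u'_F(p)=b_p\,a^F(\max p)\,1_{[p\not\preceq F]},\qquad u''_F(p)=c_p1_{[p\preceq F]}-d_p(x_F).$$
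The first is finitely supported and the second is absolutely summable by (1.7). So both lie in $Z$. Since $a_pb_p=c_p$,
$$d_p(x_F)+u'_F(p)+u''_F(p)=b_p\,a^F(\max p)\qquad(p\in P).\tag{1.8}$$

*Claim:* $\|u'_F\|\le7$ and $\|u''_F\|\le C+3$.

Let $G=(N')^\frown r_1{}^\frown\cdots{}^\frown r_{N'}$ be special, with $r_i\in T_{l_i}$. Since $\sigma$ is injective, there is $j_0\ge0$ such that $l_i=k_j$ exactly when $i=j\le j_0$. Moreover $r_j=t_j$ for $j<j_0$.

In $\sum_{p\preceq G}|u'_F(p)|$, the node of length one contributes at most $1$. The other terms come from integers common to some $r_i$ and some $t_j$. For fixed $(i,j)$, these integers match nodes of $[r_i]$ one-to-one with nodes of $[t_j]$. There are three cases.

- If $l_i\ne k_j$, the contribution is at most $4\cdot2^{-l_i-k_j}$, by (1.5) and (1.6). These contributions total at most $4$.
- If $i=j<j_0$, then $p\preceq F$ and the contribution is zero.
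- If $i=j=j_0$, it is at most $2$, by (1.5) and the Cauchy–Schwarz inequality.

This proves the first estimate.

In $\sum_{p\preceq G}|u''_F(p)|$, expand $x_F=\sum_jx_{t_j}$. The pairs with $l_i\ne k_j$ contribute at most $1$ in total, by (1.3). A pair $i=j\le j_0$, taken together with the corresponding terms $c_p1_{[p\preceq F]}$, contributes at most $2^{1-k_j}+w(r_j,t_j)$. Since $w(r_j,t_j)=0$ for $j<j_0$, the Claim follows.

On $X\oplus_1Z$ define $\varphi_p(x,u)=d_p(x)+u(p)$. Let $Q$ be the quotient map with kernel $\bigcap_p\ker\varphi_p$, and regard the $\varphi_p$ as functionals on the quotient. Put
$$z_n=\sum_{\max p=n}b_pe_p,\qquad y_n=Q(0,z_n).$$
The $z_n$ are disjointly supported unit vectors, so $(y_n)$ is weakly null. We have $\varphi_p(y_n)=b_p1_{[\max p=n]}$. Taking $p=(n)$ shows that $\|y_n\|=1$. By (1.8),
$$\sum_{p\preceq F}a_p\,y_{\max p}=Q(x_F,u'_F+u''_F),$$
and this vector has norm at most $C+11$.

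On the other hand, $\psi_F=\sum_{p\preceq F}\varphi_p$ has norm at most $2$, and
$$\psi_F\Big(\sum_{p\preceq F}\operatorname{sign}(c_p)\,a_p\,y_{\max p}\Big)=\sum_{p\preceq F}|c_p|\ge N/2.\tag{1.9}$$
Every infinite subset of $\mathbb N$ contains special sequences with $N$ arbitrarily large. Thus $(y_n)$ has no unconditional subsequence. ∎

*Completion of the proof of Theorem A.* Lemmas 1.3 and 1.4 give (a)⇒(b), and (b)⇒(c) is trivial. Lemma 1.5 and Proposition 1.7 give (c)⇒(a). ∎

## §2. The proof of Theorem B

We shall deduce Theorem B from Proposition 1.7 and the following result.

**Proposition 2.1.** *Suppose that $X$ has property (u), does not contain $\ell_1$, and fails the w\*UTP. Then $X$ admits a separated sequence of systems.*

Fix such a space $X$. By the Odell–Rosenthal theorem [OR], every $\xi\in X^{**}$ is the weak\* limit of a sequence in $X$. By (u), it follows that $\xi=R^{**}(1,1,\dots)$ for some operator $R:c_0\to X$. The open mapping theorem gives $\kappa$ such that we can always take $\|R\|\le\kappa\|\xi\|$.

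Now let $f$ be a dual tree in $B_{X^*}$ and let $\xi\in B_{X^{**}}$. Applying Lemma 1.2 to $(R^*f_s)$, we find a pruning on which
$$V_f(r,\xi)\le4\kappa\quad\text{for all }r.\tag{2.1}$$

**Lemma 2.2.** *For each $n$ there is a system $(f^n,x^n)$ in the unit balls, on a tree $S_n$, such that $v>n$ and $V_{f^n}(r,x)\le n+2$ for all $r$ and all $x\in B_X$.*

*Proof.* Take a normalized weak\* null infinite tree $(e_s^*)$ with no $(3n+1)$-unconditional branch. By Mazur's argument we may assume that its branches are basic with constant at most $2$. Stop each branch at the first node $t$ where it fails to be $(3n+1)$-unconditional.

Choose coefficients $|\alpha(s,t)|\le4$ so that $\sum_{s\in[t]}\alpha(s,t)e_s^*$ has norm one, while some change of signs gives it norm greater than $3n+1$. Apply Lemma 1.1(iii) with $\varepsilon=1$, and put $f_t=\frac13\sum_{s\in[t]}\alpha(s)e_s^*$ for every node $t$. This is a dual tree in $B_{X^*}$.

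The quantity $\sup_{x\in B_X}V_f(t,x)$ exceeds $n$ at every leaf, and it increases by at most $2$ at each step. Stop each branch where it first exceeds $n$, and choose $x_t$ accordingly. ∎

It remains to make these systems almost independent of one another. Let $f$ be a dual tree in $B_{X^*}$ on $T$, and let $A\subseteq B_X$. Define $m(f,A)$ as the infimum of the numbers $\lambda$ with this property: for each node $s$, every pruning of $T(s)$ has a further pruning on which
$$\sum_{s\prec s'\preceq r}|df_{s'}(x)|\le\lambda\quad\text{for all }r\text{ and all }x\in A.\tag{2.2}$$
Clearly $m(f,A\cup A')=\max(m(f,A),m(f,A'))$. Pruning by induction shows that $m(f,\{x\})=0$.

**Lemma 2.3.** *Let $A=\bigcup_kA_k\subseteq B_X$. Suppose there is $\xi\in B_{X^{**}}$ such that $\sup_{x\in A_k}|f_s(x)-\xi(f_s)|\to0$ for every $s$. Then*
$$m(f,A)\le\sup_km(f,A_k)+4\kappa+3.$$

*Proof.* Let $\lambda>\sup_km(f,A_k)$. Start with a pruning of some $T(s_0)$, and prune it so that (2.1) holds. Now prune by induction. Once $s_i$ is chosen, take $k_i$ such that
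$$|df_{s_i}(x)-\xi(df_{s_i})|\le2^{-i}\qquad(x\in A_k,\ k>k_i).$$
No node above $s_i$ has yet been listed. So we may also prune above $s_i$ to make (2.2) hold for $s=s_i$ and all $x\in A_1\cup\dots\cup A_{k_i}$.

Let $x\in A_k$, and follow a branch to its first node $s_i$, $i\ge1$, with $k_i\ge k$. The earlier nodes contribute at most $4\kappa+1$ to the variation at $x$. The node $s_i$ contributes at most $2$, and the later nodes at most $\lambda$. If there is no such $s_i$, only the first contribution occurs. ∎

*Proof of Proposition 2.1.* Give $B_{X^{**}}$ the compact pseudometrizable topology of pointwise convergence on the countably many functionals $f^n_s$. Prune each $S_n$ by applying Lemma 1.1(ii) to the vectors $x^n_t$. For $t\in S_n$, let $A_t$ be the set of vectors at the leaves $r\succeq t$. If $t$ is not a leaf, Lemma 2.3 applies to $A_t=\bigcup_kA_{t^\frown k}$ and to each of the dual trees $f^1,f^2,\dots$.

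There are countably many sets $A_t$. So there is an infinite $L\subseteq\mathbb N$ such that all the limits
$$\rho(A_t)=\lim_{n\in L}\frac{m(f^n,A_t)}n\in[0,1]$$
exist.

*Claim:* There is $\delta\in(0,1]$ such that, for all large $n\in L$, there is a system $\Sigma_n$ with these properties:

- its dual tree is the restriction of $f^n$ to a pruning of some $S_n(s)$;
- its vectors lie in a set $D_n$, equal to one of the $A_t$, with $\rho(D_n)=0$;
- it satisfies $v>\delta n$.

If all the $\rho(A_t)$ vanish, take $\Sigma_n=(f^n,x^n)$ and $\delta=1$. Otherwise, note that $\rho$ vanishes at leaves and that the trees have no infinite branches. So there is a non-leaf $t$ with $\rho(A_t)=2\delta>0$ and $\rho(A_{t^\frown k})=0$ for all $k$.

By Lemma 2.3, for large $n\in L$ some set $D_n=A_{t^\frown k}$ satisfies $m(f^n,D_n)>\delta n$. Thus some pruning of some $S_n(s)$ has no further pruning satisfying (2.2) with $\lambda=\delta n$ and $A=D_n$. By Lemma 1.1(i), it has a further pruning in which every leaf violates (2.2) for some vector of $D_n$. These vectors define $\Sigma_n$, and the Claim is proved.

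Put $\beta_0=1$ and $\beta_k=\delta4^{-k}\beta_{k-1}/6$. Choose $n_k\in L$ successively, so large that the number $\alpha_k=2/(\delta n_k\beta_k)$ satisfies
$$\alpha_k\le2^{-k},\qquad\alpha_k\,m(f^{n_k},D_{n_l})<4^{-k}\quad(l<k).$$
This is possible because $\rho(D_{n_l})=0$. Prune $\Sigma_{n_k}$ so that its variation is at most $4^{-k}/\alpha_k$ on $\bigcup_{l<k}D_{n_l}$. Then multiply its functionals by $\alpha_k$ and its vectors by $\beta_k$.

Now (1.1) holds and $v>2$. Condition (1.3) holds for $l<k$ by the last pruning. The variation of the $k$-th dual tree at an arbitrary $x$ is at most
$$\alpha_k(n_k+2)\|x\|\le\frac{6\|x\|}{\delta\beta_k}.$$
This gives $w\le6/\delta$. For $l>k$ it also bounds the left side of (1.3) by $4^{-l}$. ∎

*Proof of Theorem B.* A quotient of a space with a shrinking unconditional f.d.d. has (DV) by Lemma 1.3. It embeds into a space with an unconditional basis [JZ2], and so it has (u) [LT2, §1.c].

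Conversely, let $X$ have (u) and satisfy (c). The space of [MR] is isomorphic to $\ell_1/W$ for some $W$. If $X$ contained $\ell_1$, then $X/W$ would fail (WU). Hence $X$ does not contain $\ell_1$. By Propositions 2.1 and 1.7, $X$ has the w\*UTP, and [JZ2] completes the proof. ∎

## §3. The proof of Theorem C

For Banach lattices $E_0,E_1$ of functions on a countable set, the Calderón product $E_0^{1/2}E_1^{1/2}$ has the norm
$$\|u\|=\inf\{\|u_0\|_{E_0}^{1/2}\|u_1\|_{E_1}^{1/2}:|u|=|u_0u_1|^{1/2}\}.$$
If $E_1$ is a weighted $\ell_2$, the product is $4/3$-convex and $4$-concave, hence superreflexive (see [Pi] and [LT2, §1.f]).

Let $U_0$ be Pełczyński's space [P]. It has a normalized 1-unconditional basis, and every normalized unconditional basis is equivalent to a subsequence of it. Put
$$U=U_0^{1/2}\ell_2^{1/2}.$$
Changing the weights in a factor changes the product only by a diagonal isometry. Consequently, if the unit vectors form a basis of $E_0$ and $E_1$ is a weighted $\ell_2$, then $E_0^{1/2}E_1^{1/2}$ is isomorphic to a complemented subspace of $U$. Applying this to $E_0\oplus\ell_2$ and $E_1\oplus\ell_2$ gives the same for $E_0^{1/2}E_1^{1/2}\oplus\ell_2$.

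*Proof of Theorem C.* The necessity follows from [JZ2] and Lemmas 1.3 and 1.4.

Suppose that $X$ is reflexive and fails the w\*UTP. Proposition 2.1 gives a separated sequence of systems. We shall repeat the proof of Proposition 1.7 with $Z$ replaced by a space of the form $E_0^{1/2}E_1^{1/2}\oplus\ell_2$.

Use Lemma 1.1(ii), for the weak topology, to extend the vectors to all nodes. Join the trees at a new root, where $f$ and $x$ are zero. Put $e(s,s')=df_s(dx_{s'})$, and prune by induction so that
$$\sum_{j<i}\big(|e(s_i,s_j)|+|e(s_j,s_i)|\big)\le2^{-i}.$$
After renumbering the trees, the scalars $c_s=e(s,s)$ satisfy (1.4). Apply Lemma 1.6 and use the notation of Proposition 1.7.

*The term $u''_F$.* We have $x_F=\sum_{s'\in R_F}dx_{s'}$ for a finite set $R_F$ of nodes of the unshortened trees. Moreover $s(p)\in R_F$ exactly when $p\preceq F$.

Let $\tilde e(s,s')=e(s,s')$ for $s\ne s'$, and put $\eta_p=e(s(p),s(p))-c_p$. Thus $\eta_p$ is nonzero only where Lemma 1.6 replaced a scalar by $0$. By the proof of that lemma,
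$$\sum_{p\preceq F}|\eta_p|\le\sum_j2^{-k_j}\le1,\qquad\text{and also}\qquad\sum_{s\ne s'}|\tilde e(s,s')|\le1.$$
For $p$ of length greater than one,
$$u''_F(p)=-\eta_p1_{[p\preceq F]}-\sum_{s'\in R_F\setminus\{s(p)\}}\tilde e(s(p),s').$$

Let $H$ be a Hilbert space with an orthonormal basis consisting of vectors $\epsilon_p$ and $\epsilon_{s,s'}$, $s\ne s'$. Define
$$h_F=-\sum_{p\preceq F}|\eta_p|^{1/2}\epsilon_p-\sum_{s'\in R_F}\sum_{s\ne s'}|\tilde e(s,s')|^{1/2}\epsilon_{s,s'},$$
$$g''_p=\operatorname{sign}(\eta_p)|\eta_p|^{1/2}\epsilon_p+\sum_{s'\ne s(p)}\operatorname{sign}(\tilde e(s(p),s'))\,|\tilde e(s(p),s')|^{1/2}\epsilon_{s(p),s'}.$$
For $p$ of length one we take $\eta_p=0$ and $g''_p=0$. Then
$$\langle g''_p,h_F\rangle=u''_F(p),\qquad\|h_F\|\le\sqrt2,\qquad\Big\|\sum_{p\preceq F}g''_p\Big\|\le\sqrt2.$$

*The term $u'_F$.* Let $\Omega_n$ be the family of subsets of the finite set $\{p\in P:\max p=n\}$, with the uniform probability. Let $\Omega$ be the disjoint union of these measure spaces. For $\max p=n$ define functions supported on $\Omega_n$ by
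$$\chi_p(\omega)=2\cdot1_{[p\in\omega]},\qquad g'_p(\omega)=2b_p1_{[p\notin\omega]}.$$
Put $\tilde u_F=\sum_{q\preceq F}a_q\chi_q$. Independence gives
$$\int g'_p\tilde u_F=u'_F(p),\qquad\int g'_p1_{\Omega_n}=b_p1_{[\max p=n]}.$$

Discard the points at which every $g'_p$ vanishes. Let $E_0$ be the completion of the finitely supported functions under
$$\|u\|_{E_0}=\sup_{G\text{ special}}\sum_{p\preceq G}\int|g'_pu|,$$
and let $E=E_0^{1/2}L_2(\Omega)^{1/2}$. Then $\|1_{\Omega_n}\|_E\le1$. Since $\|\tilde u_F\|_{E_0}=\|u'_F\|_Z\le7$ and $\|\tilde u_F\|_2^2\le4N$, we have $\|\tilde u_F\|_E\le4N^{1/4}$.

The function $g=\sum_{p\preceq F}g'_p$ satisfies $\|g\|_{E_0^*}\le1$ and $\|g\|_2^2\le4N+2$. By the Cauchy–Schwarz inequality,
$$\|g\|_{E^*}\le\|g\|_{E_0^*}^{1/2}\|g\|_2^{1/2}\le2N^{1/4}.$$

*The quotient.* On $X\oplus_1E\oplus_1H$ define
$$\varphi_p(x,u,h)=d_p(x)+\int g'_pu+\langle g''_p,h\rangle.$$
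Let $Q$ be the quotient map with kernel $\bigcap_p\ker\varphi_p$, and put $y_n=Q(0,1_{\Omega_n},0)$. This sequence is weakly null because $E$ is reflexive. It is seminormalized because the $\varphi_{(n)}$ are uniformly bounded and $\varphi_{(n)}(y_n)=1$.

By (1.8), $\sum_{p\preceq F}a_py_{\max p}=Q(x_F,\tilde u_F,h_F)$. This vector and the functional $\psi_F$ both have norm $O(N^{1/4})$, while (1.9) still holds. So the unconditional constant of $(y_n)_{n\in F}$ is at least a fixed multiple of $N^{1/2}$. Hence a quotient of $X\oplus E\oplus H$, and so of $X\oplus U$, fails (WU). ∎

## §4. Three examples

**Example 4.1.** *James' space $J$ has (DV).*

Thus all quotients of $J\oplus Z$ have uniform (WU) whenever $Z$ has a shrinking unconditional f.d.d. Since $J$ fails (u), that property cannot be dropped from Theorem B.

*Proof.* We view $J$ as the null sequences of finite quadratic variation. Its unit vector basis is shrinking, and $J^{**}=J\oplus\mathbb R\mathbf 1$.

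We use the standard fact that two kinds of block sequences satisfy uniform upper and lower $\ell_2$-estimates, and so are uniformly unconditional. The first kind are blocks in $J$ separated by gaps. The second are blocks in $J^*$ annihilated by $\mathbf 1$. For these, the lower estimate is dual to the upper estimate in $J$. The upper estimate follows by replacing $x$ on each block interval $I$ by $(x-x(\min I))1_I$.

Take a system in $J$ with $w$ bounded. Suppose first that $V_f(\cdot,\mathbf 1)$ is bounded on some pruning. For a non-root node $s$ with last entry $k$, put $g_s=df_s-\mathbf 1(df_s)e_k^*$. These functionals are annihilated by $\mathbf 1$, are weak\* null along successors, and have bounded sums along branches. As in Lemma 1.2, their signed sums are bounded on a further pruning. The same then holds for the $df_s$, so $v$ is bounded there.

Suppose next that $V_f(\cdot,\mathbf 1)$ is unbounded on every pruning. By Lemma 1.1(ii), for the weak\* topology of $J^{**}$, extend the vectors to all nodes. Write $x_t=z_t+\lambda_t\mathbf 1$ with $z_t\in J$, and prune so that $\sum_s|df_s(z_t)|<\infty$ for each $t$.

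Since $w(r,t)=\lim_kw(r,t^\frown k)$, the bound on $w$ holds for all nodes $t$. So $V_f(\cdot,x_t)$ is bounded for each $t$, which forces $\lambda_t=0$. The increments $dx_t$ therefore lie in $J$ and are weakly null along successors. Prune so that their signed sums along branches are bounded and $\sum_{s\ne t}|df_s(dx_t)|\le1$. Then
$$v(t)\le\sum_{s\in[t]}|f_t(dx_s)|+2,$$
which is bounded. ∎

**Example 4.2.** *There is a reflexive space failing (DV) all of whose quotients have (WU).*

By Theorem C, the conclusion of Odell's theorem is therefore not preserved by direct sums, even of reflexive spaces.

*Proof.* We use the space of [JZ1, §3]. Let $X_n$ be the space of functions on the nonempty sequences of length at most $n$, normed by
$$\|a\|=\sup\Big(\sum_j\Big|\sum_{t\in I_j}a(t)\Big|^2\Big)^{1/2},$$
where the $I_j$ are disjoint segments. Let $X=(\sum X_n)_{\ell_2}$. Johnson and Zheng show that $X$ is reflexive and does not embed into a space with an unconditional basis. By Theorem B it fails (DV).

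They also show that, for each $\varepsilon>0$, normalized weakly null sequences in $X$ have subsequences $(1+\varepsilon)$-equivalent to the basis of $\ell_2$. The reason is that, among reflexive spaces, this property is preserved by $\ell_2$-sums and by one-dimensional extensions, and $X_{n+1}=(\sum(\mathbb R\oplus X_n))_{\ell_2}$. The projection of $\mathbb R\oplus X_n$ onto $X_n$ is contractive, so the same induction applies to $X^*$.

Let $(y_n)$ be a normalized weakly null sequence in a quotient $Y$ of $X$. By reflexivity, a subsequence has weakly null preimages in $X$ and weakly null biorthogonal functionals in $Y^*\subseteq X^*$. On a further subsequence, the preimages give an upper $\ell_2$-estimate for $(y_n)$ and the functionals give a lower one. ∎

**Example 4.3.** *There is a reflexive space with (WU) which fails uniform (WU).*

*Proof.* Fix $1<p<r<q<2$ and $N\in\mathbb N$. Primes denote conjugate exponents. Choose $1=m_1<m_2<\cdots$ increasing so fast that $\sum_{j\ne k}\gamma_{jk}\le1$, where
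$$\gamma_{jk}=m_k^{1/r-1/p}\min(m_j,m_k)^{1/p}m_j^{-1/r}.$$
For $x\in c_{00}$ put
$$|x|_k=m_k^{1/r-1/p}\sup_{|A|=m_k}\|x1_A\|_p,\qquad|x|=\Big(\|x\|_q^q+\sum_k|x|_k^q\Big)^{1/q}.$$
Let $x_A=|A|^{-1/r}1_A$ and $f_A=|A|^{-1/r'}1_A$. If $|A|=m_j$, then $|x_A|_k=\gamma_{jk}$ and $|f_A(x)|\le|x|_j$.

Fix an injection $\sigma$ from the finite sequences of finite sets into $\mathbb N$. Call $A_1<\dots<A_N$ *coded* if $|A_l|=m_{\sigma(A_1,\dots,A_{l-1})}$ for all $l$. Let $X(p,q,N)$ be the completion of $c_{00}$ under
$$\|x\|=\max\Big\{|x|,\ \sup|I|^{-1/p'}\Big|\sum_{l\in I}f_{A_l}(x)\Big|\Big\},$$
where the supremum is over coded sequences and intervals $I\subseteq[1,N]$. Since $|x|\le\|x\|\le N|x|$, the unit vectors form an unconditional basis. We need three facts.

(1) *Block sequences $(x_i)$ satisfy an upper $\ell_p$-estimate with constant $3$.* For $|\cdot|$ the constant is $1$, by Minkowski's inequality. Consider the second term of the norm. For each $i$, the $l\in I$ with $A_l$ inside the range of $x_i$ form an interval. By Hölder's inequality, all such $l$ together contribute at most $(\sum\|x_i\|^p)^{1/p}$. For any other $l$, we have $|f_{A_l}(\sum x_i)|^p\le\sum\|x_i\|^p$, where the last sum is over those $x_i$ whose support meets $A_l$. Each $i$ occurs for at most two such $l$, and Hölder's inequality applies again.

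(2) *Every seminormalized block sequence has a subsequence dominating the basis of $\ell_q$.* This is clear unless $\|x_i\|_q\to0$. In that case $|x_i|_k\to0$ for each $k$. Along a subsequence there are then disjoint sets $K_i$ with $\inf_i\sum_{k\in K_i}|x_i|_k^q>0$, which gives the estimate.

(3) *Every subsequence of the basis has unconditional constant at least $N^{1/p-1/q}/3$.* Choose a coded sequence $(A_l)$ inside the given set of indices. Then $\|\sum x_{A_l}\|\ge N^{1/p}$. Let $x=\sum(-1)^lx_{A_l}$, so that $|x|\le3N^{1/q}$. If $(B_l)$ is coded, then $|B_l|=|A_j|$ only when $l=j$ and the earlier sets agree. So $\sum_{l\in I}f_{B_l}(x)$ consists of an alternating sum of ones, at most one further term of modulus at most $1$, and terms of total modulus at most $\sum_{j\ne k}\gamma_{jk}$. Hence $\|x\|\le3N^{1/q}$.

By (1) and (2), $X(p,q,N)$ contains neither $\ell_1$ nor $c_0$, so it is reflexive. Take $1<p_1<p_2<\cdots<2$, and take $N_n$ with $N_n^{1/p_n-1/p_{n+1}}\to\infty$. Put
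$$X=\Big(\sum_nX(p_n,p_{n+1},N_n)\Big)_{\ell_2}.$$
By (3), $X$ fails uniform (WU).

Let $(x_i)$ be a normalized weakly null sequence in $X$. After passing to a subsequence and perturbing, we may assume that for each $n$ the components $(x_i^{(n)})_i$ are successive blocks, possibly zero, whose norms converge. If all these limits vanish, a subsequence is equivalent to the basis of $\ell_2$.

Otherwise let $n$ be the first index with a nonzero limit. Passing to a subsequence and perturbing again, we may assume that the earlier components are zero. By (1) and Minkowski's inequality, the parts of the $x_i$ beyond the $n$-th component satisfy an upper $\ell_{p_{n+1}}$-estimate. By (2), a subsequence of $(x_i^{(n)})$ dominates the basis of $\ell_{p_{n+1}}$. Along this subsequence $(x_i)$ is equivalent to $(x_i^{(n)})$, which is unconditional. ∎

## §5. Open Problems

We have not characterized the spaces whose own quotients all have (WU). By Example 4.2, they form a strictly larger class than the one in Theorem A.

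**Problem 1.** If every quotient of $X$ has (WU), must $X$ have uniform (WU)?

By Theorem B, the spaces with both (u) and (DV) are closed under finite direct sums.

**Problem 2.** If $X$ and $Y$ have (DV), does $X\oplus Y$ have (DV)?

The space $Z$ in Proposition 1.7 depends on $X$.

**Problem 3.** Is there one space with a shrinking unconditional basis which tests condition (c) of Theorem A for all separable $X$?
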